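\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{The girth of dense bipartite digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seymour and Spirkl conjectured that a bipartite digraph with two parts of size $n$, and with minimum out-degree
greater than $n/(k+1)$, must contain a directed cycle of length at most $2k$. They proved this when
$k\in\{1,2,3,4,6\}$ and when $k\ge 224{,}539$. We give a short, self-contained proof that works for every $k$.
It consists of one counting inequality, averaged over a stationary distribution of the random walk on the digraph.

The argument also allows the two parts to have different sizes and different degree bounds, and so
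recovers their results for that setting, extending one of them from $k=3,4$ to all $k$.
\end{abstract}

\section{Introduction}

We begin with a conjecture of Caccetta and H\"aggkvist from 1978:

\begin{thm}\label{CH}
{\bf Conjecture (\cite{ch}):} Let $k,n\ge 1$ be integers. A digraph with $n$ vertices and minimum out-degree
at least $n/k$ has girth at most $k$.
\end{thm}
(All our digraphs are finite and loopless, and have at most one edge from $u$ to $v$ for each ordered pair $(u,v)$.
The {\em girth} is the least length of a directed cycle. A {\em bipartition} is a partition $(A,B)$ of
the vertex set such that every edge has one end in each part.) For a survey of work on \ref{CH}, see~\cite{sullivan}.

Seymour and Spirkl~\cite{ss} asked what happens when the digraph is bipartite. If each vertex of a directed cycle of length
$2k+2$ is blown up into a stable set of size $t$, the result has parts of size $n=(k+1)t$, all out-degrees equal
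to $n/(k+1)$, and girth $2k+2$. They conjectured that any larger minimum out-degree forces a shorter cycle, and their main theorem
is the following:

\begin{thm}[\cite{ss}]\label{old}
Let $k\in\{1,2,3,4,6\}$ or let $k\ge 224{,}539$ be an integer. If a digraph has a bipartition into two parts of size $n\ge 1$,
and has minimum out-degree greater than $n/(k+1)$, then its girth is at most $2k$.
\end{thm}

Their proof has separate arguments for $k=3$, for $k=4$, for $k=6$ and for large $k$. These depend on
approximate versions of \ref{CH}, due to Hladk\'y, Kr\'al' and Norin~\cite{hkn}, to Liang and Xu, and to Shen~\cite{shen}
(see section~3 of~\cite{ss}). They also settled all values of $k$ in the special case when all the in-degrees and out-degrees
are equal. We know of no later proof of \ref{old}.

Here we give a single argument for all $k$, which needs no result about \ref{CH}. Thus we obtain \ref{old} together with the
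remaining cases of the conjecture:

\begin{thm}\label{main}
Let $k\ge 1$ be an integer. If a digraph has a bipartition into two parts of size $n\ge 1$,
and has minimum out-degree greater than $n/(k+1)$, then its girth is at most $2k$.
\end{thm}

It takes no more work to give each part its own degree bound, and what we actually prove is:

\begin{thm}\label{general}
Let $k\ge 1$ be an integer, and let $\alpha,\beta>0$ satisfy
$$\left\lceil \frac{k+1}{2}\right\rceil\alpha+\left\lfloor \frac{k+1}{2}\right\rfloor\beta>1.$$
Let $(A,B)$ be a bipartition of a digraph $G$, with $A,B\ne\emptyset$. If all out-degrees in $A$ are at least $\beta|B|$,
and all out-degrees in $B$ are at least $\alpha|A|$, then $G$ has girth at most $2k$.
\end{thm}

To deduce \ref{main}, take $\alpha=\beta=d/n$, where $d$ is the minimum out-degree. Two other results of~\cite{ss} also follow.
When $k=2$, the condition in \ref{general} is $2\alpha+\beta>1$, as in their theorem on girth four. And since we may exchange
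$A$ and $B$ to make $\alpha\ge\beta$, the condition $\alpha+\beta>2/(k+1)$ is sufficient for every $k$; they proved this for
$k=3,4$. They conjectured further that $k\alpha+\beta>1$ is sufficient. That would imply \ref{CH}, and we do not prove it for any
$k\ge 3$.

The idea of the proof is to give the vertices weights, so that each part has weight one, and to show that the set of vertices reachable
from a vertex by short walks of odd length gains weight steadily, on average, as the permitted length increases.
Our starting point is Seymour and Spirkl's proof for $k=2$ (see 5.1 and 5.5 in the arXiv version of~\cite{ss}). They
weight vertices by in-degree, count edges much as in \ref{count} below, and apply the Cauchy-Schwarz inequality. Their weights
are the distribution of a random walk after one step from a uniformly chosen start. The new ingredient is to use a stationary
distribution instead. The weights are then the same before and after each step, so the count can be repeated $k+1$ times with
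no loss.

\section{Preliminaries}

Let $v$ be a vertex of a digraph $G$. We write $N(v)$ for its set of out-neighbours. For an integer $j\ge 0$, let $R_j(v)$ be the set of
all $u$ such that there is a directed walk from $v$ to $u$ whose length is odd and at most $2j-1$. Thus $R_0(v)=\emptyset$, and
$N(v)\subseteq R_j(v)$ for $j\ge 1$. If $G$ has a bipartition, then $R_j(v)$ lies in the part that does not contain $v$.
For a function $p$ on $V(G)$ and $X\subseteq V(G)$, we write $p(X)$ for $\sum_{v\in X}p(v)$.

The weights come from the standard fact that every finite Markov chain has a stationary distribution. We include a proof of the
form that we need.

\begin{thm}\label{weights}
Let $(A,B)$ be a bipartition of a non-null digraph $G$, in which all out-degrees in $A$ equal $b>0$ and all out-degrees in $B$ equal $a>0$.
Then there is a nonnegative function $p$ on $V(G)$, with $p(A)=p(B)=1$, such that for every function $f:B\to\mathbb{R}$,
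\begin{equation}
\sum_{v\in A}p(v)\sum_{w\in N(v)}f(w)=b\sum_{w\in B}p(w)f(w), \tag{$*$}
\end{equation}
and such that the same holds with $A,B$ exchanged and with $a$ in place of $b$.
\end{thm}
\Proof
Let $P$ be the matrix with $P_{vw}=1/|N(v)|$ if $w\in N(v)$, and $P_{vw}=0$ otherwise. Let $x$ be any probability distribution
on $V(G)$, written as a row vector. The distributions $x_m=(x+xP+\cdots+xP^{m-1})/m$ satisfy
$x_mP-x_m=(xP^m-x)/m\to 0$, and so the limit $p$ of a convergent subsequence satisfies $pP=p$. This means that
for each $w\in B$, the sum of $p(v)$ over the in-neighbours $v$ of $w$ is $b\,p(w)$. Multiplying by $f(w)$ and summing over $w\in B$
gives $(*)$, and the statement with $A,B$ exchanged follows in the same way. Taking $f=1$ in $(*)$ shows that $p(A)=p(B)$, and so after
doubling $p$, both equal one. This proves \ref{weights}.~\bbox

\section{The proof for all $k$}

The girth is used only in the following lemma.

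\begin{thm}\label{count}
Let $G$ be a digraph with no directed cycle of length at most $2k$, and let $u,v$ be vertices (possibly equal) with the same out-degree.
Then for $1\le j\le k+1$,
$$|N(u)\cap R_j(v)|\ \ge\ |N(u)\cap N(v)|+|\{w\in N(v):u\in R_{j-1}(w)\}|.$$
\end{thm}
\Proof
Let $W=\{w\in N(v):u\in R_{j-1}(w)\}$. If $W=\emptyset$, the inequality holds because $N(v)\subseteq R_j(v)$, so we assume that
$W\ne\emptyset$. Then there is a directed walk from $v$ to $u$ of even length at most $2j-2$. Hence $N(u)\subseteq R_j(v)$,
and the left side equals $|N(u)|=|N(v)|$.

If some $w\in W$ belonged to $N(u)$, then a directed walk from $w$ to $u$ of length at most $2j-3$, followed by the edge $uw$, would be a
closed directed walk of length at most $2j-2\le 2k$, which is impossible. So $N(u)\cap N(v)$ and $W$ are disjoint subsets of $N(v)$, and the
right side is at most $|N(v)|$. This proves \ref{count}.~\bbox

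Now we can prove \ref{general}, in the following equivalent form:

\begin{thm}\label{generalagain}
Let $k\ge 1$ be an integer, let $\alpha,\beta>0$, and let $(A,B)$ be a bipartition of a digraph $G$, with $A,B\ne\emptyset$.
Suppose that all out-degrees in $A$ are at least $\beta|B|$, all out-degrees in $B$ are at least $\alpha|A|$, and $G$ has
no directed cycle of length at most $2k$. Then
$$\left\lceil \frac{k+1}{2}\right\rceil\alpha+\left\lfloor \frac{k+1}{2}\right\rfloor\beta\le 1.$$
\end{thm}
\Proof
Delete edges until all out-degrees in $A$ equal $b=\lceil\beta|B|\rceil$ and all out-degrees in $B$ equal
$a=\lceil\alpha|A|\rceil$. Let $p$ be as in \ref{weights}. For $j\ge 0$, define
$$F_j(A)=\sum_{v\in A}p(v)\,p(R_j(v)),\qquad F_j(B)=\sum_{v\in B}p(v)\,p(R_j(v)).$$
Both are zero when $j=0$. Both are at most one for all $j$, since each part has weight one and each set $R_j(v)$ lies within one part.

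\bigskip
\noindent(1) {\em For $v\in A$ and $1\le j\le k+1$,}
$$p(R_j(v))\ \ge\ p(N(v))+\frac1b\sum_{w\in N(v)}p(R_{j-1}(w)).$$

\noindent Applying $(*)$ to the indicator function of a set $X\subseteq B$ gives
$$\sum_{u\in A}p(u)\,|N(u)\cap X|=b\,p(X).$$
Every $u\in A$ has the same out-degree as $v$, so we may multiply the inequality of \ref{count} by $p(u)$ and sum over $u\in A$.
By the identity just displayed, the first two terms become $b\,p(R_j(v))$ and $b\,p(N(v))$. The third becomes
$\sum_{w\in N(v)}p(R_{j-1}(w))$, because $R_{j-1}(w)\subseteq A$ for each $w\in N(v)$. Dividing by $b$ proves (1).

\bigskip
\noindent(2) {\em For $1\le j\le k+1$, we have $F_j(A)\ge \beta+F_{j-1}(B)$ and $F_j(B)\ge \alpha+F_{j-1}(A)$.}

\bigskip
\noindent Multiply (1) by $p(v)$ and sum over $v\in A$. Using $(*)$ twice, with $f(w)=p(w)$ and with $f(w)=p(R_{j-1}(w))$, we obtain
$$F_j(A)\ \ge\ b\sum_{w\in B}p(w)^2+F_{j-1}(B).$$
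Since $p(B)=1$, the Cauchy-Schwarz inequality gives $\sum_{w\in B}p(w)^2\ge 1/|B|$; and $b/|B|\ge\beta$. So the first inequality holds.
The second follows by exchanging the roles of $A$ and $B$, here and in (1). This proves (2).

\bigskip
Applying the two inequalities of (2) alternately, for $j=k+1,k,\ldots,1$, we find that
$$1\ \ge\ F_{k+1}(B)\ \ge\ \underbrace{\alpha+\beta+\alpha+\cdots}_{k+1\text{ terms}}\ =\
\left\lceil \frac{k+1}{2}\right\rceil\alpha+\left\lfloor \frac{k+1}{2}\right\rfloor\beta.$$
This proves \ref{generalagain}, and hence \ref{general}, \ref{main} and \ref{old}.~\bbox

\end{document}
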